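\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Box norms and sparse hypergraphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 05C35, 05C65, 26D15.}
\thanks{\textit{Key words}: box norms, generalized von Neumann theorem, pseudorandom families.}

\begin{abstract}
We give short proofs of the main results of Dodos, Kanellopoulos and Karageorgos on Hatami's box norms: the generalized von Neumann theorem for $L_p$ graphons, and two constructions of pseudorandom families. All three are deduced from one elementary inequality. The first is obtained in a stronger form, with one hypothesis removed and with no dependence on the maximum degree.
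\end{abstract}

\maketitle


\section{Introduction}

\subsection{Overview}

Let $\X_e=\prod_{i\in e}X_i$ be a product of finitely many probability spaces, with $e\neq\emptyset$, and let $\ell\ge 2$ be even. The \textit{$\ell$-box norm} of a function $f$ on $\X_e$ is
\begin{equation}\label{e1.1}
\|f\|_{\square_\ell(\X_e)}\coloneqq
\E\Big[\prod_{\omega\in\{0,\dots,\ell-1\}^e}f(\x_e^{(\omega)})\Big]^{1/\ell^{|e|}},
\end{equation}
where $\x_e^{(\omega)}=(x_i^{(\omega_i)})_{i\in e}$ and the points $x_i^{(k)}\in X_i$ are chosen independently. The case $\ell=2$ is due to Gowers \cite{Go}, and the general case to Hatami \cite{Ha1,Ha2}.

Dodos, Kanellopoulos and Karageorgos \cite{DKK2} proved three main theorems about these norms. Their Theorem 3.1 is a generalized von Neumann theorem for $L_p$ graphons, and their Theorems 4.2 and 4.3 produce pseudorandom families in the sense of \cite{DKK1}. We reprove all three, under the same numbers and with the same constants.\footnote{The definition of pseudorandomness involves a moment whose order depends on the constants. In Theorem \ref{t4.2} we bound the same moment as the proof in \cite{DKK2} does. For some parameters a literal reading of the statement in \cite{DKK2} asks for a higher one; Subsection \ref{s4.4} shows that this reading is false in every such case.}

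The original proofs contain five separate inductions: one for the Gowers--Cauchy--Schwarz inequality, one over the edges at a vertex, and one in each of \cite[Lemmas 5.1, 6.1 and 6.3]{DKK2}. We need a single short one (Proposition \ref{p2.2}), and we use neither the Gowers--Cauchy--Schwarz inequality nor the fact that \eqref{e1.1} is a norm. Three observations make this possible.
\begin{enumerate}
\item[(i)] In a graph, once the variables outside an edge are frozen, the other edges contribute a product $u(x_i)v(x_j)$. The $L_p$ norm is multiplicative on such products, so these edges never have to be estimated individually.
\item[(ii)] The $\ell$-th root of a sparse majorant can be absorbed at the outset into the function being estimated. No weights then have to be carried through an induction.
\item[(iii)] The moment in the definition of pseudorandomness is a power of the $L_\ell$ norm of a marginal. Telescoping inside this norm, instead of first expanding the power, leaves only terms covered by Proposition \ref{p2.2}.
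\end{enumerate}

The tools have clear precedents. The H\"older step in Proposition \ref{p2.2} is the one used in \cite[Proposition 2.1(d) and Claim 6.2]{DKK2} and, for $\ell=2$, in \cite[Lemma 5]{CFZ2}; see also \cite[Corollary B.3]{GT}. Freezing variables is the usual way to prove the dense counting lemma \cite[Chapter 10]{L}. Observation (ii) adapts the device by which Green and Tao deduce their weighted inequality \cite[Corollary B.4]{GT} from the unweighted one. What we add is the reduction of the three theorems to one inequality, and the strengthening of the first of them. The proofs quote only the inequalities of H\"older and Minkowski and the Fubini--Tonelli theorem.

\subsection{Background material}

Throughout, $\ell\ge 2$ is an even integer with conjugate exponent $s=\ell/(\ell-1)$, and $1<p\le\infty$ has conjugate exponent $q$. Thus $\ell\ge q$ means that $s\le p$. Functions are real-valued and measurable, and empty products equal $1$.

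We write $[n]=\{1,\dots,n\}$ and fix probability spaces $X_1,\dots,X_n$ with product $\X$. For $e\subseteq[n]$, a function on $\X_e$ is also regarded as a function on $\X$. The symbol $\E$ denotes integration over all variables, and $\E_i$ denotes integration over $x_i$ alone. As in \cite{DKK2}, for $p<\infty$ we put
\[ \|f\|_{\square_{\ell,p}(\X_e)}=\big\||f|^p\big\|_{\square_\ell(\X_e)}^{1/p},
\quad\text{and also}\quad \|f\|_{\square_{\ell,\infty}(\X_e)}=\|f\|_{L_\infty}. \]
We give \eqref{e1.1} the value $\infty$ if its integrand is not integrable. In the inequalities of Sections 2 and 3 the factors on the right are assumed finite, and integrability on the left is part of the conclusion.


\section{Partial $\ell$-box norms}

\subsection{The basic inequality}

We shall replicate only some of the variables.

\begin{defn}\label{d2.1}
For $d\subseteq[n]$ and a function $f$ on $\X$, define $T_df$ on $\X_d^\ell\times\X_{[n]\setminus d}$ by
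\[ T_df=\prod_{\omega\in\{0,\dots,\ell-1\}^d}f(\x_d^{(\omega)},\x_{[n]\setminus d}), \]
so that $T_\emptyset f=f$. For $1\le r<\infty$ set
\[ [f]_d=\big|\E[T_df]\big|^{1/\ell^{|d|}}
\quad\text{and}\quad
[f]_{d,r}=\|T_df\|_{L_r}^{1/\ell^{|d|}}=\big[|f|^r\big]_d^{1/r}, \]
with $[f]_d=\infty$ if $T_df$ is not integrable.
\end{defn}

Note that $T_d(fg)=T_df\cdot T_dg$. Moreover, if $j\notin d$, and either $f\ge0$ or $T_{d\cup\{j\}}f$ is integrable, then integrating over the $\ell$ copies of $x_j$ gives
\begin{equation}\label{e2.1}
\E[T_{d\cup\{j\}}f]=\E\big[(\E_jT_df)^\ell\big]\ge0.
\end{equation}
In particular,
\begin{equation}\label{e2.2}
[f]_\emptyset=|\E[f]|,\qquad [f]_{\{i\}}=\|\E_if\|_{L_\ell},
\end{equation}
and $[f]_e=\|f\|_{\square_\ell(\X_e)}$ when $f$ is a function on $\X_e$.

\begin{prop}\label{p2.2}
Let $d\subseteq e\subseteq[n]$. Let $f$ and $u_j$ $(j\in e\setminus d)$ be functions on $\X$ such that $u_j$ does not depend on $x_j$. Then
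\begin{equation}\label{e2.3}
\Big[f\prod_{j\in e\setminus d}u_j\Big]_d\le[f]_e\prod_{j\in e\setminus d}[u_j]_{e\setminus\{j\},s}.
\end{equation}
\end{prop}

\begin{proof}
Let $j\notin d$ and suppose that $u$ does not depend on $x_j$. Then neither does $T_du$, and H\"older's inequality gives
\[ \big|\E[T_d(fu)]\big|=\big|\E[(\E_jT_df)\,T_du]\big|\le\|\E_jT_df\|_{L_\ell}\|T_du\|_{L_s}. \]
(The same estimate for $|f|$ and $|u|$ justifies the use of Fubini's theorem when $[f]_{d\cup\{j\}}$ and $[u]_{d,s}$ are finite.) By \eqref{e2.1}, this says that
\begin{equation}\label{e2.4}
[fu]_d\le[f]_{d\cup\{j\}}\,[u]_{d,s}.
\end{equation}
The case $u=1$ shows that $[\,\cdot\,]_d$ is nondecreasing in $d$, and hence so is $[\,\cdot\,]_{d,r}$. Now add the elements $j$ of $e\setminus d$ to $d$ one at a time, using \eqref{e2.4} to remove $u_j$. By monotonicity, this step costs a factor of at most $[u_j]_{e\setminus\{j\},s}$.
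\end{proof}

Monotonicity in $d$ and in $r$ also shows that, if $\ell\ge q$, every function $u$ on $\X_e$ satisfies
\begin{equation}\label{e2.5}
\|u\|_{L_p}\le\|u\|_{\square_{\ell,p}(\X_e)}
\quad\text{and}\quad
[u]_{e,s}\le\|u\|_{\square_{\ell,p}(\X_e)}.
\end{equation}
(Both bounds are trivial for $p=\infty$.)

\subsection{Functions on the faces of a simplex}

For $j\in[n]$ let $e_j=[n]\setminus\{j\}$, and for a function $u$ on $\X_{e_j}$ put
\[ N_j(u)=[u]_{e_j,s}. \]
For $i\in[n]$ let $\Y_i=\X_{e_i}\times X_i\times X_i$. A function $g$ on $\X$ gives two functions on $\Y_i$, namely $g^{(k)}=g(\x_{e_i},x_i^{(k)})$ for $k=0,1$. Since $\Y_i$ is again a product of probability spaces, Definition \ref{d2.1} and Proposition \ref{p2.2} apply to it.

\begin{cor}\label{c2.3}
Let $u_j$ and $u_{j,k}$ denote functions on $\X_{e_j}$.
\begin{enumerate}
\item[(a)] If $d\subseteq e\subseteq[n]$, $J\subseteq e\setminus d$ and $f$ is a function on $\X$, then
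\begin{equation}\label{e2.6}
\Big[f\prod_{j\in J}u_j\Big]_d\le[f]_e\prod_{j\in J}N_j(u_j).
\end{equation}
\item[(b)] If $i\in[n]$ and $F$ is a function on $\Y_i$, then
\begin{equation}\label{e2.7}
\Big|\E\Big[F\prod_{j\neq i}\prod_{k=0}^1u_{j,k}^{(k)}\Big]\Big|
\le[F]_{e_i}\prod_{j\neq i}\prod_{k=0}^1N_j(u_{j,k}).
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from \eqref{e2.3}, with $u_j=1$ for $j\notin J$, and monotonicity. For part (b), fix $j\neq i$, and put $c=e_i\setminus\{j\}$ and $h_k=\E_iT_c(|u_{j,k}|^s)$. Since $\ell\ge2$ and $c\cup\{i\}=e_j$, H\"older's inequality and \eqref{e2.1} give
\[ \big[u_{j,0}^{(0)}u_{j,1}^{(1)}\big]_{c,s}^{s\ell^{|c|}}=\E[h_0h_1]
\le\|h_0\|_{L_\ell}\|h_1\|_{L_\ell}=\big(N_j(u_{j,0})N_j(u_{j,1})\big)^{s\ell^{|c|}}. \]
Now apply \eqref{e2.3} on $\Y_i$ with $d=\emptyset$ and $e=e_i$.
\end{proof}


\section{The generalized von Neumann theorem for $L_p$ graphons}

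Let $\G$ be a nonempty graph on $[n]$ with maximum degree $\Delta$. Borgs, Chayes, Cohn and Zhao \cite[Theorem 2.20]{BCCZ} showed that the cut norm controls the density of $\G$ in $L_p$ graphons when $p>\Delta$. The $\ell$-box norms give an estimate for every $p>1$.

\begin{thm}\label{t3.1}
Assume that $\ell\ge q$ or that $\Delta=1$. For each $e\in\G$ let $f_e$ be a function on $\X_e$. Then for every $e\in\G$,
\begin{equation}\label{e3.1}
\Big|\E\Big[\prod_{e'\in\G}f_{e'}\Big]\Big|\le
\|f_e\|_{\square_\ell(\X_e)}\,\Big\|\prod_{e'\in\G\setminus\{e\}}f_{e'}\Big\|_{L_p}.
\end{equation}
In particular, if\, $\|\prod_{e\in\G'}f_e\|_{L_p}\le C$ for all $\G'\subseteq\G$, then
\begin{equation}\label{e3.2}
\Big|\E\Big[\prod_{e\in\G}f_e\Big]\Big|\le C\min_{e\in\G}\|f_e\|_{\square_\ell(\X_e)}.
\end{equation}
\end{thm}

In \cite[Theorem 3.1]{DKK2}, the estimate \eqref{e3.2} is proved under the additional hypothesis that $\|f_e\|_{\square_{\ell,p}(\X_e)}\le1$ for all $e$. There $\ell=2$ if $p=\infty$ or $\Delta=1$; otherwise $\ell$ is the least even integer not smaller than the conjugate exponent of $p^{1/(\Delta-1)}$, and that exponent is at least $q$. So Theorem \ref{t3.1} contains every case of that result.

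\begin{proof}[Proof of Theorem \emph{\ref{t3.1}}]
Write $e=\{i,j\}$ and $R=\prod_{e'\neq e}f_{e'}$. If $\Delta=1$, then $R$ does not depend on $x_i,x_j$, and so $|\E[f_eR]|=|\E[f_e]|\,|\E[R]|\le[f_e]_e\|R\|_{L_p}$.

Suppose that $\ell\ge q$, and fix the variables outside $e$. No other edge contains both $i$ and $j$, so $R$ takes the form $u(x_i)v(x_j)$. For almost every choice of the fixed variables, either $uv=0$ almost everywhere or $u,v\in L_s$. Since $[u]_{\{i\},s}=\|u\|_{L_s}$ and $[v]_{\{j\},s}=\|v\|_{L_s}$, Proposition \ref{p2.2} on $\X_e$ with $d=\emptyset$ gives
\[ \big|\E_i\E_j[f_eR]\big|\le[f_e]_e\,\|u\|_{L_s}\|v\|_{L_s}
=[f_e]_e\,\big(\E_i\E_j|R|^s\big)^{1/s}. \]
The average of the last factor over the fixed variables is at most $\|R\|_{L_s}\le\|R\|_{L_p}$. The same argument for $|f_e|$ and $|R|$ shows that $f_eR$ is integrable, and \eqref{e3.1} follows.
\end{proof}

The range $\ell\ge q$ in \eqref{e3.1} cannot be enlarged. Indeed, if $\G$ has the two edges $\{1,2\}$ and $\{1,3\}$, and both functions equal $\mathbf 1_A(x_1)$ for a set $A$ of measure $\varepsilon\in(0,1)$, then \eqref{e3.1} reads $\varepsilon\le\varepsilon^{1/\ell+1/p}$.


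\section{Pseudorandom families}

\subsection{The definition}

Both constructions in \cite{DKK2} concern the complete $(n-1)$-uniform hypergraph on $[n]$, whose edges are $e_1,\dots,e_n$. From now on $n\ge3$, and a \textit{family} $\langle\nu_j\rangle$ consists of a nonnegative integrable function $\nu_j$ on $\X_{e_j}$ for each $j\in[n]$. We state \cite[Definition 4.1]{DKK2} for this hypergraph, treating the order of the moment as a separate parameter.

\begin{defn}\label{d4.1}
Let $C\ge1$ and $\eta>0$. A family $\langle\nu_j\rangle$ is \emph{$(C,\eta,p)$-pseudorandom of order $\ell$} if it has the following properties.
\begin{enumerate}
\item[(C1)] $\E[\prod_{j\in J}\nu_j]\ge1-\eta$ for every nonempty $J\subseteq[n]$.
\item[(C2)] For each $i\in[n]$ there is a function $\psi_i$ on $\X_{e_i}$ with $\|\psi_i\|_{L_p}\le C$ such that:
\begin{enumerate}
\item[(a)] $|\E[(\nu_i-\psi_i)\prod_{j\neq i}\mathbf 1_{A_j}]|\le\eta$ for all measurable $A_j\subseteq\X_{e_i\setminus\{j\}}$;
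\item[(b)] whenever $g_{j,k}$ $(j\neq i,\ k=0,1)$ are functions on $\X_{e_j}$, each satisfying $0\le g_{j,k}\le\nu_j$ or $0\le g_{j,k}\le1$, we have, integrating over $\Y_i$,
\begin{equation}\label{e4.1}
\Big|\E\Big[(\nu_i-\psi_i)\prod_{j\neq i}\prod_{k=0}^1g_{j,k}^{(k)}\Big]\Big|\le\eta.
\end{equation}
\end{enumerate}
\item[(C3)] $\|\E_i\prod_{j\in J}\nu_j\|_{L_\ell}^\ell\le C+\eta$ for every $i\in[n]$ and every nonempty $J\subseteq e_i$.
\end{enumerate}
\end{defn}

In \cite{DKK2} the order is fixed to be $\ell(C,p)$, the least even integer not smaller than $2q+1-1/C+1/p$. These families satisfy relative counting and removal lemmas \cite{DKK1}; for closely related conditions see \cite{CFZ1}. Condition (C2.a) is the case $g_{j,0}=\mathbf 1_{A_j}$, $g_{j,1}=1$ of (C2.b), so it needs no separate verification.

By an \textit{$\ell$-average} of a family $\langle\lambda_j\rangle$ we mean any of the numbers
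\[ \E\Big[\prod_{j=1}^n\prod_{\omega\in\Omega_j}\lambda_j(\x_{e_j}^{(\omega)})\Big],
\qquad\Omega_j\subseteq\{0,\dots,\ell-1\}^{e_j}. \]

\subsection{The first construction}

Here a family satisfying a linear forms condition is perturbed by functions on which only a size bound is imposed.

\begin{thm}\label{t4.2}
Let $\ell\ge q$, $C\ge1$ and $0<\eta\le1$. Let $\langle\lambda_j\rangle$ and $\langle\varphi_j\rangle$ be families such that
\begin{enumerate}
\item[(I)] every $\ell$-average of $\langle\lambda_j\rangle$ lies in $[1-\eta,1+\eta]$, and
\item[(II)] $\|\varphi_j\|_{\square_{\ell,p}(\X_{e_j})}\le C$ for every $j\in[n]$.
\end{enumerate}
Then $\langle\lambda_j+\varphi_j\rangle$ is $(C',\eta',p)$-pseudorandom of order $\ell$, where
\[ C'=(4C)^{n\ell}\quad\text{and}\quad\eta'=(4C)^{n\ell}\,\eta^{1/\ell^{n-1}}. \]
\end{thm}

The result proved in \cite[Theorem 4.2]{DKK2} is the case $\ell=\ell(C,p)$ and $\eta\le(4C)^{-n\ell^n}$. We prove Theorem \ref{t4.2} in Section 5.

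\subsection{The second construction}

Here the $\ell$-averages may be as large as $C+\eta$, and the perturbation is small in the $\ell$-box norm.

\begin{thm}\label{t4.3}
Let $\ell\ge q$, $K\ge C\ge1$ and $\eta>0$. Let $\langle\nu_j\rangle$ and $\langle\psi_j\rangle$ be families such that
\begin{enumerate}
\item[(I)] every $\ell$-average of $\langle\psi_j\rangle$ lies in $[1-\eta,C+\eta]$, and
\item[(II)] for every $j\in[n]$ we have $\|\nu_j\|_{\square_{\ell,p}(\X_{e_j})}\le K$, $\|\psi_j\|_{\square_{\ell,p}(\X_{e_j})}\le C$ and
\[ \|\nu_j-\psi_j\|_{\square_\ell(\X_{e_j})}\le\eta K^{-(n-1)\ell}. \]
\end{enumerate}
Then $\langle\nu_j\rangle$ is $(C,n\ell\eta,p)$-pseudorandom of order $\ell$.
\end{thm}

To recover \cite[Theorem 4.3]{DKK2}, take $\ell=\ell(C,p)$ and $K=CM$, where $M=\max_j\|\nu_j\|_{\square_{\ell,p}(\X_{e_j})}$ is assumed there to be finite and at least $1$. We prove Theorem \ref{t4.3} in Section 6.

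\subsection{The order in the first construction}\label{s4.4}

This subsection concerns only the reading of \cite[Theorem 4.2]{DKK2} and is not used later. The hypotheses of that theorem, and the verification of (C3) in its proof, use $\ell=\ell(C,p)$. Read literally, its conclusion refers to the order $\ell(C',p)$, which is $\ell$ or $\ell+2$. When it is $\ell$, as in the examples of \cite{DKK2}, Theorem \ref{t4.2} gives the literal conclusion. When it is $\ell+2$, as happens for $C=1$ and $p=\infty$, the literal conclusion is false for every $n\ge3$ and every $\eta>0$.

To see this, choose $t>C'+\eta'$ with $(1+1/t)^{\ell^{n-2}}<1+\eta$. Let $\xi$ equal $t$ with probability $t^{-\ell-1}$ and $1$ otherwise, so that $\E[\xi^\ell]\le1+1/t$ and $\E[\xi^{\ell+2}]\ge t$. Let each $X_i$ be $[m]$ with the uniform measure, and let $a$ be a random function on $\X_{[n-2]}$ whose values are independent copies of $\xi$. As $m\to\infty$,
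\[ \E\big[T_{[n-2]}(a^\ell)\big]\to\E[\xi^\ell]^{\ell^{n-2}}
\quad\text{and}\quad\E[a^{\ell+2}]\to\E[\xi^{\ell+2}] \]
in probability. This follows from Chebyshev's inequality: each left-hand side is an average of uniformly bounded terms, all but a fraction $O(1/m)$ of the terms have the stated mean, and all but a fraction $O(1/m)$ of the pairs of terms are independent. Hence some $a\ge1$ satisfies $\E[T_{[n-2]}(a^\ell)]\le1+\eta$ and $\E[a^{\ell+2}]>C'+\eta'$. Take $\lambda_n=a$, $\lambda_j=1$ for $j<n$, and all $\varphi_j=0$. Then (I) and (II) hold, but (C3) of order $\ell+2$ fails for $i=n-1$ and $J=\{n\}$.

One always obtains the order $\ell(C',p)$ by applying Theorem \ref{t4.2} with an even $\ell\ge2q+1+1/p$, because (C3) for one order implies (C3) for all smaller orders.


\section{Proof of Theorem \ref{t4.2}}

Put $\nu_j=\lambda_j+\varphi_j$ and $\psi_j=1+\varphi_j$. Condition (C1) follows from (I), since $\nu_j\ge\lambda_j$. By \eqref{e2.5} we have $\|\psi_j\|_{L_p}\le1+C\le C'$. It remains to check (C2.b) and (C3).

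Call a nonnegative function on $\X_{e_j}$ \textit{basic} if it is bounded above by one of the functions $\lambda_j$, $\varphi_j$ and $1$. If $0\le g\le\nu_j$ or $0\le g\le1$, then $g$ is the sum of the two basic functions $\min\{g,\lambda_j\}$ and $\max\{g-\lambda_j,0\}$. Every basic function $g$ factors as
\begin{equation}\label{e5.1}
g=w^{1/\ell}u\quad\text{with}\quad w\in\{1,\lambda_j\}\ \text{ and }\ N_j(u)\le2C.
\end{equation}
Indeed, if $g\le\varphi_j$ or $g\le1$, take $w=1$ and use (II) and \eqref{e2.5}. If $g\le\lambda_j$, take $w=\lambda_j$ and $u=g\lambda_j^{-1/\ell}$, with $u=0$ where $\lambda_j=0$. Then $u^s\le\lambda_j$, and so $N_j(u)^s\le[\lambda_j]_{e_j}\le2$ by (I).

Replicating $x_j$ undoes the root in \eqref{e5.1}: if $w\ge0$ does not depend on $x_j$ and $j\in e$, then each factor of $T_e(w^{1/\ell})$ is repeated $\ell$ times, whence
\begin{equation}\label{e5.2}
T_e(w^{1/\ell})=T_{e\setminus\{j\}}w.
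\end{equation}

\medskip
\noindent\textit{Condition} (C2.b). Fix $i$, and suppose first that all the $g_{j,k}$ are basic. Factor them as $g_{j,k}=w_{j,k}^{1/\ell}u_{j,k}$, and define $F$ on $\Y_i$ by
\[ F=(\lambda_i-1)\prod_{j\neq i}\prod_{k=0}^1\big(w_{j,k}^{(k)}\big)^{1/\ell}. \]
By \eqref{e5.2},
\[ T_{e_i}F=T_{e_i}(\lambda_i-1)\prod_{j\neq i}\prod_{k=0}^1T_{e_i\setminus\{j\}}w_{j,k}^{(k)}. \]
The factor indexed by $(j,k)$ is either $1$ or the product of $\lambda_j(\x_{e_j}^{(\omega)})$ over all $\omega$ with $\omega_i=k$. Expanding $T_{e_i}(\lambda_i-1)$ therefore writes $\E[T_{e_i}F]$ as a signed sum of $2^{\ell^{n-1}}$ $\ell$-averages, half with each sign. By (I), $|\E[T_{e_i}F]|\le2^{\ell^{n-1}}\eta$, that is, $[F]_{e_i}\le2\eta^{1/\ell^{n-1}}$. Since $\nu_i-\psi_i=\lambda_i-1$, inequality \eqref{e2.7} bounds the left-hand side of \eqref{e4.1} by $2(2C)^{2(n-1)}\eta^{1/\ell^{n-1}}$.

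In general, split each of the $2(n-1)$ functions $g_{j,k}$ into two basic ones. This gives the bound $2(4C)^{2(n-1)}\eta^{1/\ell^{n-1}}\le\eta'$.

\medskip
\noindent\textit{Condition} (C3). Fix $i$ and a nonempty $J\subseteq e_i$. The product $\prod_{j\in J}\nu_j$ is a sum of $2^{|J|}$ products of basic functions $g_j=w_j^{1/\ell}u_j$. For one such product put $f=\prod_{j\in J}w_j^{1/\ell}$. By \eqref{e5.2}, $\E[T_{[n]}f]=\E[\prod_{j\in J}T_{e_j}w_j]$ is an $\ell$-average, so $[f]_{[n]}\le2$. By \eqref{e2.2}, and \eqref{e2.6} with $d=\{i\}$ and $e=[n]$,
\[ \Big\|\E_i\prod_{j\in J}g_j\Big\|_{L_\ell}=\Big[f\prod_{j\in J}u_j\Big]_{\{i\}}\le2(2C)^{|J|}. \]
Summing, we get $\|\E_i\prod_{j\in J}\nu_j\|_{L_\ell}\le2(4C)^{n-1}\le(C')^{1/\ell}$. This completes the proof. \qed


\section{Proof of Theorem \ref{t4.3}}

Put $\delta=\eta K^{-(n-1)\ell}$. By (II) and \eqref{e2.5}, for every $j$ we have
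\[ \|\psi_j\|_{L_p}\le C,\qquad N_j(\nu_j)\le K,\qquad N_j(\psi_j)\le K,\qquad[\nu_j-\psi_j]_{e_j}\le\delta. \]
Inequality \eqref{e2.7} with $F=\nu_i-\psi_i$ bounds the left-hand side of \eqref{e4.1} by $\delta K^{2(n-1)}\le\eta$. This proves (C2).

For the other two conditions, let $J\subseteq[n]$ be nonempty and write
\[ \prod_{j\in J}\nu_j-\prod_{j\in J}\psi_j=\sum_{k\in J}D_k,\qquad
D_k=(\nu_k-\psi_k)\prod_{j\in J,\,j<k}\psi_j\prod_{j\in J,\,j>k}\nu_j. \]
If $d\subseteq[n]$ is disjoint from $J$, then \eqref{e2.6} with $e=e_k$ gives
\begin{equation}\label{e6.1}
[D_k]_d\le\delta K^{|J|-1}\le\delta K^{n-1}.
\end{equation}

\medskip
\noindent\textit{Condition} (C1). Taking $d=\emptyset$ in \eqref{e6.1} gives $|\E[D_k]|\le\eta$. Hence, by (I),
\[ \E\Big[\prod_{j\in J}\nu_j\Big]\ge1-\eta-n\eta\ge1-n\ell\eta. \]

\medskip
\noindent\textit{Condition} (C3). Let $i\notin J$, and put
\[ a=\Big\|\E_i\prod_{j\in J}\nu_j\Big\|_{L_\ell}\quad\text{and}\quad
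b=\Big\|\E_i\prod_{j\in J}\psi_j\Big\|_{L_\ell}. \]
By Minkowski's inequality, \eqref{e2.2}, and \eqref{e6.1} with $d=\{i\}$, we have $|a-b|\le(n-1)\delta K^{n-1}$. By \eqref{e2.6} with $f=1$, $d=\{i\}$ and $e=[n]$, we have $a,b\le K^{n-1}$. Therefore
\[ |a^\ell-b^\ell|\le\ell K^{(n-1)(\ell-1)}|a-b|\le(n-1)\ell\eta. \]
Finally, $b^\ell=\E[\prod_{j\in J}T_{\{i\}}\psi_j]$ is an $\ell$-average, because $i\in e_j$ for all $j\in J$. So (I) gives $a^\ell\le C+\eta+(n-1)\ell\eta\le C+n\ell\eta$, as required. \qed


\end{document}
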